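\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\seg}{seg}
\DeclareMathOperator{\sag}{sag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Sagitta, Tubes, and Collapse with Almost Maximal Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pro showed that a manifold with a lower curvature bound whose volume is almost maximal for its radius and sagitta is a sphere or a lens space. His tolerance depends on the sagitta. For sectional curvature at least \(1\) and radius bound \(\pi/2\), we show that a relative tolerance depending only on the dimension suffices. Thus the diffeomorphism classification persists when the manifolds, and even their universal covers, collapse. We obtain the same classification for manifolds that almost attain the Heintze--Karcher volume bound for a closed geodesic of any length.
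\end{abstract}
\maketitle

For distinct points \(p,q\) of a closed Riemannian manifold \(M\), let \(\Uparrow_p^q\) be the set of initial directions of segments from \(p\) to \(q\). The points are \textit{mutually critical} if \(\Uparrow_p^q\) and \(\Uparrow_q^p\) are both \(\pi/2\)-nets in their unit tangent spheres \cite{GS}.

When \(\sec M\geq k\) and \(\rad M\leq r\), Pro \cite{Pro} defines the \(r\)-\textit{sagitta} \(\sag_rM\) as the infimum of \(\dist(p,q)\) over mutually critical pairs whose ``critical radius'' is at most \(r\). He shows that \(\sag_rM\leq h\) implies \(\vol M\leq\vol L^n_k(h,r)\). Here \(L^n_k(h,r)\) is the intersection of two \(r\)-disks, with centers \(2(r-h)\) apart, in the simply connected space form of curvature \(k\). He also shows that if
\[\vol M>\vol L^n_k(h,r)-\varepsilon(n,k,h,r),\]
then \(M\) is diffeomorphic to a lens space. For us a \textit{lens space} is any quotient \(S^n/\Z_m\), \(m\geq1\), by a free orthogonal action, so \(S^n\) and \(\R P^n\) are included. The smooth form of this conclusion rests on the stability theorem of Pro and Wilhelm \cite{PW}. The case \(h=r\) goes back to Grove and Petersen \cite{GP} and to Pro, Sill, and Wilhelm \cite{PSW}.

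These results fix \(h\) first. This bounds the volume from below, so that stability theorems for noncollapsed sequences apply, but it gives no control of the tolerance as \(h\to0\). We remove the dependence on \(h\) for the lenses with totally geodesic faces, that is, after scaling, for \(k=1\) and \(r=\pi/2\). In this case the conditions on the radius and the critical radius hold for every mutually critical pair at distance at most \(\pi/2\) (see Section \ref{critical}). So
\[\sag_{\pi/2}M=\inf\{\dist(p,q)\mid p,q\text{ are mutually critical and }\dist(p,q)\leq\pi/2\},\]
and the volume bound is \(\vol L^n_1(h,\pi/2)=\frac h\pi\vol S^n\).

\begin{theorem}\label{main}
For every \(n\geq2\) there is an \(\varepsilon=\varepsilon(n)\in(0,1)\) with the following property. Let \(h\in(0,\pi/2]\), and let \(\mathcal M^n_h\) be the class of closed Riemannian \(n\)-manifolds with \(\sec M\geq1\) and \(\sag_{\pi/2}M\leq h\).
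\begin{enumerate}[(1)]
\item If \(M\in\mathcal M^n_h\) and
\[\vol M>(1-\varepsilon)\,\frac h\pi\vol S^n,\]
then \(M\) is diffeomorphic to a lens space \(S^n/\Z_m\) with \(m<\frac{\pi}{(1-\varepsilon)h}\). In particular, if \(n\) is even, \(M\) is diffeomorphic to \(S^n\) or \(\R P^n\).
\item A manifold carries metrics in \(\mathcal M^n_h\) with volumes converging to \(\frac h\pi\vol S^n\) if and only if it is a lens space \(S^n/\Z_m\) with \(m\leq\pi/h\).
\end{enumerate}
\end{theorem}

Part (1) is the main result. Part (2) is the realization statement of \cite{Pro} with the exact range of \(m\). It shows that, in odd dimensions, every lens space occurs in Part (1).

We deduce Part (1) from a theorem about closed curves. Heintze and Karcher \cite{HK} proved that if \(\sec M\geq1\) and \(M\) has a closed geodesic of length \(\ell\), then \(\vol M\leq\frac\ell{2\pi}\vol S^n\). The \textit{total turning} of a closed broken geodesic is the sum of its exterior angles.

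\begin{theorem}\label{curve}
For every \(n\geq2\) there is an \(\varepsilon=\varepsilon(n)>0\) with the following property. Suppose that a closed \(n\)-manifold \(M\) with \(\sec M\geq1\) contains a closed geodesic of length \(\ell>0\), or more generally a closed broken geodesic of length \(\ell\) and total turning at most \(\varepsilon\ell\). If
\[\vol M>(1-\varepsilon)\,\frac\ell{2\pi}\vol S^n,\]
then \(M\) is diffeomorphic to a lens space.
\end{theorem}

Chen, Rong, and Xu \cite{CRX} also recognize collapsed spherical space forms by a volume condition, under a lower Ricci bound. They require almost maximal volume in the local universal cover at every point. Our hypotheses do not imply this, as the spheres of Example \ref{ex} show.

\begin{remark}
We do not prove uniformity in \(h\) for the other values of \((k,r)\). There the faces of the lens are curved, and the sharp volume comparison in Section \ref{tube} is not available. We also do not treat the modified sagitta of \cite{Pro}. Our \(\varepsilon(n)\) is not explicit in general. For closed geodesics and \(n=3\), Section \ref{tube} gives \(\varepsilon=1/2\) in Theorem \ref{curve}. This is optimal, since the round quaternionic space form \(S^3/Q_8\) has a closed geodesic of length \(\pi/2\).
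\end{remark}

\subsection*{Examples}
Set \(\omega=\vol S^n/2\pi\), which is the volume of the unit ball in \(\R^{n-1}\). Give \(Y=\R\times\{y\in\R^{n-1}\mid |y|<1\}\) the metric pulled back by
\[(t,y)\mapsto\big(\sqrt{1-|y|^2}\,e^{it},y\big)\in S^n\subset\C\oplus\R^{n-1}.\]
Writing \(y=(\sin\rho)\theta\) with \(\theta\in S^{n-2}\), this metric is
\[\cos^2\!\rho\,dt^2+d\rho^2+\sin^2\!\rho\,d\theta^2.\]
The slices \(t=\mathrm{const}\) are totally geodesic. Their completion is the closed hemisphere \(D\subset S^{n-1}\), on which we also use the coordinates \(y,\rho,\theta\).

For \(\ell>0\) and \(\phi\in O(n-1)\), the \textit{round tube} with holonomy \(\phi\) is
\[Y(\ell,\phi)=Y/\big((t,y)\sim(t+\ell,\phi y)\big).\]
A subscript \(s\) denotes the part where \(\rho<s\). Thus \(\vol Y_s(\ell,\phi)=\omega\ell\sin^{n-1}s\). We call \(\rho=0\) the \textit{core} and \(\rho=\pi/2\) the \textit{edge}.

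\begin{example}\label{ex}
Suppose \(\phi\) generates a free \(\Z_m\)-action on \(S^{n-2}\) and \(m\ell\leq2\pi\). The completion of \(Y(\ell,\phi)\) is a lens space of volume \(\omega\ell\), with cone angle \(m\ell\) along the edge. It is smoothed in Section \ref{smoothing}. For \(\phi=\id\) and \(\ell\to0\) we obtain spheres that collapse to \(D\).
\end{example}

Section \ref{critical} reduces Part (1) of Theorem \ref{main} to Theorem \ref{curve}. Section \ref{lifts} contains a lifting lemma. In Section \ref{tube} we show that a nearly round tube fills almost all of \(M\). Volume does not detect the holonomy of this tube or the topology of its complement, and controlling these under collapse is the main difficulty. We do so in Sections \ref{morse} and \ref{holonomy}, using Morse theory near the edge. Section \ref{identification} builds the diffeomorphism, and Section \ref{smoothing} proves Part (2).

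The manifolds \(M_i\) below are closed, connected, and \(n\)-dimensional, with \(\sec\geq1\). We pass to subsequences freely and often omit the index \(i\). Constants \(c,C>0\) do not depend on \(i\). A statement that holds for each fixed \(s<\pi/2\) and all large \(i\) will also be used for a sequence \(s_i\) that tends slowly enough to \(\pi/2\).

\section{Critical Points and Almost Closed Geodesics}\label{critical}

\begin{definition}
A sequence \((M_i,\gamma_i)\) is \textit{extremal} if \(\gamma_i\) is a closed broken geodesic of length \(\ell_i\) and total turning \(\tau_i=o(\ell_i)\), and \(\vol M_i\geq(1-o(1))\omega\ell_i\).
\end{definition}

Theorem \ref{curve} is equivalent to the statement that every extremal sequence has a subsequence consisting of lens spaces. By Bishop's inequality, \(\ell_i\leq2\pi+o(1)\).

We first recall the description of the segment domain from \cite{Pro}. Let \(p,q\) be mutually critical at distance \(h\leq\pi/2\). Toponogov's theorem, applied to a hinge at \(q\) of angle at most \(\pi/2\), gives
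\begin{equation}\label{ecc}
\cos\dist(p,x)\geq\cos h\,\cos\dist(q,x)\qquad\text{for all }x\in M.
\end{equation}
This is exactly the condition that the critical radius be at most \(\pi/2\).

Regard the segment domain \(\seg(p)\) as a subset of \(S^n\subset\R\oplus T_pM\) by \(su\mapsto(\cos s,(\sin s)u)\). Then \(\exp_p:\seg(p)\to M\) is surjective, \(1\)-Lipschitz, and injective on the interior. Combining \eqref{ecc} with hinge comparison at \(p\) gives
\[\seg(p)\subset K:=\{(x_0,x)\in S^n\mid\langle x,v\rangle\cos h\leq x_0\sin h\text{ for all }v\in\,\Uparrow_p^q\}.\]
The set \(K\) contains the \(h\)-disk about \((1,0)\). It lies in \(\{x_0\geq0\}\), so \(\rad M\leq\pi/2\). Finally, because \(\Uparrow_p^q\) is a \(\pi/2\)-net, \(\vol K\leq2h\omega\) by \cite[Lemma 4]{Pro}.

\begin{proposition}\label{reduction}
Let \(p_i,q_i\in M_i\) be mutually critical at distance \(h_i\leq\pi/2\), and suppose \(\vol M_i\geq(1-o(1))2h_i\omega\). Along a subsequence, two segments from \(p_i\) to \(q_i\) form a curve \(\gamma_i\) for which \((M_i,\gamma_i)\) is extremal.
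\end{proposition}

\begin{proof}
We claim that \(\Uparrow_p^q\) lies within \(o(h)\) of a pair of antipodal vectors \(\pm e\).

Suppose first that \(h_i\) has a positive limit. Then \(\vol(K\setminus\seg(p))\to0\), and \(\exp_p\) loses only \(o(1)\) of volume. Each point \((\cos h,(\sin h)v)\), \(v\in\,\Uparrow_p^q\), maps to \(q\), and \(K\) contains nearly half of a small ball about it. Three such points that stay apart would therefore violate Bishop's inequality for a small fixed ball about \(q\). So the Hausdorff limit of \(\Uparrow_p^q\) is a \(\pi/2\)-net with at most two points, hence an antipodal pair.

Now suppose \(h_i\to0\), and put \(a=\tan h\). Central projection takes \(K\) to
\[Q=\{x\in\R^n\mid\langle x,v\rangle\leq a\text{ for all }v\in\,\Uparrow_p^q\},\]
with volume density \((1+|x|^2)^{-(n+1)/2}\). Write \(0\) as a convex combination of at most \(n+1\) vectors of \(\Uparrow_p^q\), and let \(e\) have the largest weight. Then \(-na\leq\langle x,e\rangle\leq a\) on \(Q\). The convex sets
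\[Q'_i=\{(t,y)\in\R\times e^\perp\mid ate+y\in Q\}\subset[-n,1]\times\R^{n-1}\]
subconverge to a closed convex set \(Q'\supset[-1,1]\times\{0\}\). The volume hypothesis gives
\begin{equation}\label{slab}
\int_{Q'}(1+|y|^2)^{-\frac{n+1}2}\,dt\,dy\ \geq\ 2\omega\ =\ 2\int_{\R^{n-1}}(1+|y|^2)^{-\frac{n+1}2}\,dy.
\end{equation}
In particular \(Q'\) has interior.

No chord of \(Q'\) in the \(t\)-direction is longer than \(2\). Otherwise \(Q_i'\) would contain a fixed box of height greater than \(2\), and \(Q\) would contain a ball of radius greater than \(a\). This is impossible, since the center \(x\) of that ball has \(\langle x,v\rangle\geq0\) for some \(v\in\,\Uparrow_p^q\).

By \eqref{slab}, the chord over almost every \(y\) has length exactly \(2\). A bounded concave function on \(\R^{n-1}\) is constant, so \(Q'=[-1,1]\times\R^{n-1}\). Hence \(Q\) contains any fixed ball in \(e^\perp\) for large \(i\). The \(e^\perp\)-component of every \(v\in\,\Uparrow_p^q\) is therefore \(o(a)\), which proves the claim.

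The claim also holds at \(q\). Each segment from \(p\) to \(q\) thus receives two signs, one at each end, and both signs occur at each end. It follows that some two segments have opposite signs at both ends. Their union has length \(2h\) and total turning \(o(h)\).
\end{proof}

\begin{proof}[\bf Proof of Part 1 of Theorem \ref{main}, assuming Theorem \ref{curve}]
If no \(\varepsilon(n)\) works, there are manifolds that satisfy the hypotheses of Proposition \ref{reduction} and are not lens spaces. This contradicts Theorem \ref{curve}. The bound on \(m\) follows from \(m\vol M\leq\vol S^n\).
\end{proof}

\section{Lifting Functions}\label{lifts}

The lemma of this section is a form of the argument behind Yamaguchi's fibration theorem \cite{Yam} and its equivariant version \cite{FY}.

Let a compact group \(G\) act isometrically on a closed Riemannian manifold \(X\). We call maps \(\pi_i:M_i\to X/G\) \textit{almost submetries} if, with uniform errors,
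\begin{enumerate}[(i)]
\item \(\dist(\pi_ix,\pi_ix')\leq\dist(x,x')+o(1)\), and
\item for all \(x\in M_i\) and \(z\in X/G\) there is an \(x'\) with \(\dist(\pi_ix',z)=o(1)\) and \(\dist(x,x')\leq\dist(\pi_ix,z)+o(1)\).
\end{enumerate}
A \textit{lift} of a continuous function \(f\) on \(X/G\) is a sequence of smooth functions \(f_i\) with \(f_i-f\circ\pi_i\to0\) uniformly and \(\Hess f_i\leq C\). By (ii), if \(d=\dist(\pi_ix,z)\) is bounded away from \(0\), a lift satisfies
\begin{equation}\label{grad}
|\nabla f_i|(x)\geq\frac{f(z)-f(\pi_ix)}d-Cd-o(1).
\end{equation}

\begin{lemma}\label{lift}
Let \(P:X\to\R^l\) be smooth and \(G\)-invariant. There are smooth maps \(P_i:M_i\to\R^l\) such that, uniformly on \(M_i\) and in unit vectors \(v\in\R^l\),
\begin{equation}\label{c1}
P_i-P\circ\pi_i\to0\qquad\text{and}\qquad|\nabla\langle v,P_i\rangle|-|\nabla\langle v,P\rangle|\circ\pi_i\to0.
\end{equation}
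Suppose that finite groups \(\Gamma_i\) act isometrically on \(M_i\) and orthogonally on \(\R^l\), and that \(P(\pi_i(gx))-gP(\pi_ix)\to0\) uniformly in \(g\) and \(x\). Then \(P_i\) can be chosen equivariant.
\end{lemma}

\begin{proof}
Let \(f\) be smooth and invariant. For small \(\sigma>0\), the invariant function \(\psi(a)=\max_x[f(x)-\dist(a,x)^2/\sigma]\) satisfies \(f(x)=\min_a[\psi(a)+\dist(a,x)^2/\sigma]\). The functions
\[x\mapsto\inf_{a\in M_i}\big[\psi(\pi_ia)+\dist(a,x)^2/\sigma\big]\]
are uniformly semiconcave, and by (i) and (ii) they differ from \(f\circ\pi_i\) by \(o(1)\). Smoothing them as in \cite{GrW} gives a lift of \(f\).

For any lift of \(f\), \eqref{grad} gives \(|\nabla f_i|\geq|\nabla f|\circ\pi_i-o(1)\). Along a geodesic of length \(d\) in the direction \(-\nabla f_i\), the function \(f_i\) drops by at least \(d|\nabla f_i|-Cd^2\). By (i), it drops by at most \(d\,|\nabla f|\circ\pi_i+Cd^2+o(1)\). Hence \(|\nabla f_i|-|\nabla f|\circ\pi_i\to0\).

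Nonnegative combinations of lifts are lifts. In particular, the sum of a lift of \(f\) and a lift of \(-f\) has gradient \(o(1)\). So any linear combination of lifts is \(C^1\)-close to a lift of the same combination, and any two lifts of \(f\) are \(C^1\)-close. Lifting the components of \(P\) now gives \eqref{c1}.

Finally, let \(g_i\in\Gamma_i\) converge in \(O(l)\) to \(g\). The components of \(P_i\circ g_i\) lift those of \(gP\), so \(P_i\circ g_i-g_iP_i\to0\) in \(C^1\). By compactness of \(O(l)\), this is uniform over \(\Gamma_i\). The average of \(g^{-1}P_i\circ g\) over \(\Gamma_i\) is therefore equivariant and \(C^1\)-close to \(P_i\).
\end{proof}

By \eqref{c1}, if \(R\) is smooth and \(R\circ P\) is a submersion on a compact invariant set, then \(R\circ P_i\) is a submersion over that set for large \(i\). The proof only uses balls of a small fixed radius. So the lemma also applies over compact subsets when open manifolds with \(\sec\geq1\) converge to an open Riemannian manifold.

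\section{Convergence to a Round Tube}\label{tube}

Let \((M,\gamma)\) run through an extremal sequence, and write \(d_\gamma=\dist(\gamma,\cdot)\). Consider a normal geodesic, as long as it minimizes the distance to \(\gamma\). By \cite{HK}, the Jacobian of the normal exponential map along it, divided by \(\cos s\sin^{n-2}s\), is at most \(1\) and is nonincreasing. At a corner with exterior angle \(\alpha\), the minimizing directions lie in a wedge of relative measure \(\alpha/2\pi\). Hence, for \(s\leq\pi/2\),
\begin{equation}\label{hk}
\vol\{d_\gamma<s\}\leq\omega\ell\sin^{n-1}s+C\tau s^n,\qquad\vol M\leq\omega(\ell+\tau).
\end{equation}

The second inequality also holds in the cover of \(M\) associated with \(\langle[\gamma]\rangle\), so this cover has fewer than two sheets. Thus \emph{\(\gamma\) generates \(\pi_1(M)\)}, which is finite by Myers' theorem. Theorem \ref{curve} follows for \(n=3\) from Hamilton's theorem \cite{Ham} that a closed \(3\)-manifold of positive Ricci curvature is a spherical space form. For \(n=2\) it follows from Gauss--Bonnet. In the rest of the proof of Theorem \ref{curve} we assume \(n\geq4\).

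\begin{definition}
The manifolds \(M_i\) are \textit{filled by} the tubes \(Y(\ell_i,\phi_i)\) if \(\vol M_i/\omega\ell_i\to1\) and there are smooth embeddings \(Y_{s_i}(\ell_i,\phi_i)\to M_i\), with \(s_i\to\pi/2\), that change the lengths of tangent vectors by factors \(1+o(1)\).
\end{definition}

\begin{remark}\label{twist}
Suppose that \(A_i\) is skew-symmetric, commutes with \(\phi_i\), and is \(o(\ell_i)\). The change of coordinates \((t,y)\mapsto(t,e^{-tA_i/\ell_i}y)\) has distortion \(1+o(1)\) on each \(Y_s\). So \(M_i\) is also filled by \(Y(\ell_i,\phi_ie^{-A_i})\).
\end{remark}

\begin{proposition}\label{filled}
An extremal sequence has a subsequence that is filled by round tubes \(Y(\ell_i,\phi_i)\) whose cores generate \(\pi_1(M_i)\).
\end{proposition}

Since \eqref{hk} is almost an equality for \(\vol M\), there are \(s_i\to\pi/2\) and sets of unit normal vectors along \(\gamma\), of relative measure \(1-o(1)\), with the following properties. The corresponding geodesics minimize \(d_\gamma\) up to length \(s_i\), are disjoint away from \(\gamma\), and have Jacobian ratio \(1-o(1)\). (If \(\gamma\) retraces itself, we count each vector only once.) We call these geodesics \textit{rays}. By \eqref{hk}, uniformly for \(s\leq s_i\),
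\begin{equation}\label{rays}
\vol\{x\mid d_\gamma(x)<s\text{ and \(x\) is not on a ray}\}=o(\ell s^{n-1}).
\end{equation}

If \(x\) is at distance \(s\) along a ray from \(\gamma(t_0)\), and \(|t-t_0|\leq\pi/2\), then
\begin{equation}\label{hinge}
\cos\dist(x,\gamma(t))\geq\cos s\cos(t-t_0)-|t-t_0|\cdot\big(\text{turning of \(\gamma\) from \(t_0\) to \(t\)}\big).
\end{equation}
Indeed, the left side \(f(t)\) satisfies \(f''+f\geq0\) between corners, its derivative drops by at most the exterior angle at a corner, and its derivative away from \(t_0\) is initially nonnegative.

\begin{lemma}\label{hom}
If \(s_i\to\pi/2\) slowly enough, then \(V_i=\{d_\gamma<s_i\}\) admits a homomorphism \(\pi_1(V_i)\to\Z\) that sends \([\gamma]\) to \(1\).
\end{lemma}

\begin{proof}
By \eqref{hinge}, the rays with foot parameter within \(\ell/100\) of \(t\) contribute \(1-o(1)\) times the spherical volume to the ball \(B(\gamma(t),\ell/100)\). If two parameters at least \(\ell/10\) apart in \(\R/\ell\Z\) gave points at distance \(o(\ell)\), their two contributions would violate Bishop's inequality. So such points are at least \(4c\ell\) apart for some \(c>0\). It follows that
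\[x\mapsto\int_0^\ell\big(2c\ell-\dist(x,\gamma(t))\big)_+\,e^{2\pi it/\ell}\,dt\]
maps \(\{d_\gamma\leq c\ell\}\) to \(\C\setminus\{0\}\) and has winding number \(1\) on \(\gamma\).

By the isotopy lemma, it remains to show that \(d_\gamma\) has no critical value in \([c\ell,\pi/2-\delta]\), for fixed \(\delta\) and large \(i\). Let \(s=d_\gamma(x)\) lie in this interval. Then \(\{d_\gamma<s\}\subset B(x,Cs)\). By Bishop--Gromov, \(\vol B(x,\eta s)\geq c(\eta)\ell s^{n-1}\) for each \(\eta>0\). So by \eqref{rays}, \(x\) is within \(o(s)\) of a point on a ray. Let \(x'\) be the point \(\delta s/4\) farther along that ray. Then
\[d_\gamma(x')\geq d_\gamma(x)+\dist(x,x')-o(s).\]
By Toponogov's theorem, a segment from \(x\) to \(x'\) makes an angle \(\pi-o(1)\) with every segment from \(x\) to \(\gamma\). Thus \(x\) is regular.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{filled}]
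Choose integers \(N_i\) with \(N_i\ell_i\to a\in[10,20]\). Let \(V_i'\) be the \(N_i\)-fold cyclic cover of \(V_i\) given by Lemma \ref{hom}. It contains a closed lift \(\gamma'\) of the \(N_i\)-fold iterate of \(\gamma\), with total turning \(o(1)\).

Although \(V_i'\) is incomplete, its closed ball of radius \(d\) about \(x\) is compact if \(d_\gamma(x)+d<s_i\). The comparisons below involve only segments in such balls. In particular, the rays lift, and \eqref{hinge} holds along \(\gamma'\) as long as its right side stays bounded away from \(0\). Therefore, for each \(s<\pi/2\) and all \(t\),
\begin{equation}\label{ball}
\vol B(\gamma'(t),s)\to\vol B^{S^n}(s).
\end{equation}

Bishop--Gromov, applied to chains of small balls along segments to \(\gamma'\), shows that the sets \(\{d_\gamma\leq s\}\subset V_i'\) are uniformly totally bounded. Pass to a limit on each of them, and let \(Y'\) be the union of the limits. It is locally an Alexandrov space of curvature at least \(1\), and volumes converge \cite{BGP}. Let \(\gamma_\infty\) be the limit of \(\gamma'\).

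\emph{The limit has constant curvature.} By \eqref{ball}, the exponential maps at \(\gamma'(t)\), restricted to their segment domains, converge to a locally \(1\)-Lipschitz surjection
\[E:B^{S^n}(s)\to B(\gamma_\infty(t),s).\]
The two balls have equal volume, so \(\vol E^{-1}(B)=\vol B\) for every Borel set \(B\). For small \(d\), the open set \(E^{-1}(B(Ex,d))\) contains \(B(x,d)\). By Bishop's inequality it has no larger volume, so the two sets coincide. Hence \(E\) is an injective local isometry, and \(Y'\) is a manifold of constant curvature \(1\).

\emph{The limit is a tube.} Use \(E\) as a chart with values in \(S^n\subset\R^{n+1}\). The differential inequality behind \eqref{hinge} passes to the limit. It says that \(\langle x,\gamma_\infty''+\gamma_\infty\rangle\geq0\) near \(t\), as a distribution, for \(x\) in any compact subset of the open hemisphere about \(\gamma_\infty(t)\). So \(\gamma_\infty''\) is a measure parallel to \(\gamma_\infty\), and \(\gamma_\infty\) is a geodesic, of some length \(a'\leq a\).

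Since
\[\vol\{\dist(\gamma_\infty,\cdot)<s\}=\omega a\sin^{n-1}s,\]
this geodesic is not constant. Its normal exponential map is a surjective local isometry \(Y(a',\phi)\to Y'\) for some \(\phi\). Comparing volumes shows that \(a'=a\) and that this map is injective. Thus \(Y'=Y(a,\phi)\).

\emph{The embeddings.} The deck transformations subconverge to elements of the compact Lie group \(\mathcal G\) of isometries of \(Y'\) that preserve \(\rho\). This gives maps \(\Z_{N_i}\to\mathcal G\) that are homomorphisms up to a uniform error \(o(1)\). By \cite{GKR}, such maps are within \(o(1)\) of homomorphisms.

Embed a neighborhood of the closure of \(Y'_s\) equivariantly in an orthogonal representation of \(\mathcal G\). Apply Lemma \ref{lift} to this embedding, and compose with the nearest point projection. We obtain \(\Z_{N_i}\)-equivariant maps \(\Theta_i\) into \(Y'\) that are close to the Gromov--Hausdorff approximations.

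The dimensions are equal, so \eqref{c1} shows that \(d\Theta_i\) has distortion \(1+o(1)\). Hence \(\Theta_i^{-1}(Y'_s)\to Y'_s\) is a proper local diffeomorphism, and by volume convergence it has one sheet. In particular \(\Z_{N_i}\) acts freely on \(Y_s'\). It therefore rotates the core, and the quotient has the form \(Y_s(a/N_i,\phi_i)\).

Now rescale \(t\) by \(N_i\ell_i/a\to1\), and let \(s\to\pi/2\) slowly. The image of the tube contains \(\gamma\), so its core generates \(\pi_1(M_i)\).
\end{proof}

\section{Morse Theory Near the Edge}\label{morse}

Suppose that \(M_i\) is filled by \(Y(\ell_i,\phi_i)\). We identify \(Y_{s_i}(\ell_i,\phi_i)\) with its image \(U\subset M_i\). By Bishop--Gromov, \(U\) is \(o(1)\)-dense. If a closed subgroup \(G\subset O(n-1)\) contains every \(\phi_i\), the coordinate \(y\) defines a map \(U\to D/G\). We extend it to \(\pi_i:M_i\to D/G\) by first moving each point a distance \(o(1)\) into \(U\). Note that \(D/G=S^{n-1}/(G\times\Z_2)\), where \(\Z_2\) reflects in the equator.

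\begin{lemma}\label{submetry}
The maps \(\pi_i\) are almost submetries.
\end{lemma}

\begin{proof}
Property (ii) follows by moving in a slice \(t=\mathrm{const}\). For (i) it suffices to consider \(x,x'\in Y_s(\ell_i,\phi_i)\) with \(s\) fixed. Let \(B,B'\) be the balls of a small radius \(\sigma\) about these points. Each has volume at least \(c\sigma^n\vol M_i\).

The complement \(Z_\eta\) of \(Y_{\pi/2-\eta}(\ell_i,\phi_i)\) has volume at most \(C\eta^2\vol M_i\) for large \(i\). By the segment inequality \cite[Theorem 2.11]{CC}, the average length that a segment from \(B\) to \(B'\) spends in \(Z_{2\eta}\) is at most \(C\sigma^{-n}\eta^2\). A segment that reaches \(Z_\eta\) spends length at least \(\eta/2\) in \(Z_{2\eta}\). So for \(\eta\ll\sigma^n\) some segment avoids \(Z_\eta\). Projecting it gives
\[\dist(\pi_ix,\pi_ix')\leq(1+o(1))(\dist(x,x')+4\sigma).\qedhere\]
\end{proof}

Write \(\R^{n-1}=\C^N\) if \(n\) is odd and \(\R^{n-1}=\C^N\oplus\R\) if \(n\) is even. Let \(T=T^N\) be the standard maximal torus of \(SO(n-1)\). Assume for the rest of this section that \(\phi_i\in T\), and take \(G=T\).

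The moduli of the complex coordinates, together with the real coordinate, identify \(D/T\) with a convex set. So, by a partition of unity, we can make \(\pi_i\) continuous. After decreasing \(s_i\), we have \(U=\{\rho\circ\pi_i<s_i\}\). We regard invariant functions on \(D\) as functions on \(M_i\) through \(\pi_i\).

The next lemma transfers negative Hessian directions from the edge of the model to \(M_i\), including directions that collapse, and adds two more. It develops the idea of lifting concave functions used in \cite{Kap}. The condition on eigenvalues is the partial convexity of \cite{Wu}.

\begin{lemma}\label{index}
Let \(F\) be a smooth \(T\)-invariant function on \(S^{n-2}\), let \(\beta<\beta'\), and let \(1\leq j\leq n-2\). Suppose that at each critical point of \(F\) in \(\{F\geq\beta\}\), the sum of the \(n-1-j\) largest eigenvalues of \(\Hess F\) is negative. Then there are \(s<\pi/2\) and, for large \(i\), smooth compact domains \(A\subset M_i\) with
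\[\{\rho\geq s,\ F(\theta)\geq\beta'\}\subset A\subset\{\rho>\pi/3,\ F(\theta)>\beta\},\]
such that \(A\) is built from a collar of \(\partial A\) by attaching handles of index at least \(j+2\). In particular:
\begin{enumerate}[(a)]
\item \(H_q(M_i,M_i\setminus A)=0\) for \(q\leq j+1\);
\item \(A\) has the homotopy type of a complex of dimension at most \(n-j-2\).
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a quadratic form on an \(n\)-dimensional Euclidean space satisfies \((*)\) if the sum of its \(n-1-j\) largest eigenvalues is negative. This is an open convex condition, it is preserved by decreasing the form, and it implies index at least \(j+2\).

\emph{Step 1: a model function.} For small \(\kappa>0\), on a fixed thin band about \(\rho=\pi/4\), put
\[\psi=\rho+(\rho-\pi/4)^2+\kappa F(\theta).\]
For \(x\in D\) with \(\rho(x)\geq\pi/3\), let
\[f(x)=\min_a\,[\psi(a)+\dist(a,x)],\]
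where \(a\) runs over the band in \(D\). If \(\kappa=0\), then \(f=\rho\), and the minimizer \((\pi/4,\theta(x))\) is unique and nondegenerate. So for small \(\kappa\) the minimizer \(a(x)\) is unique and smooth, \(|\nabla f|=1\), and
\begin{equation}\label{expansion}
f=\rho+\kappa F(\theta)+O(\kappa^2)\quad\text{in }C^2.
\end{equation}

Let \(L\) be the length of the segment from \(a(x)\) to \(x\). For \(w\in T_xD\), let \(J_w\) be the Jacobi field along this segment with end values \(da(w)\) and \(w\). Then \(\Hess f(w,w)\) equals
\begin{equation}\label{form}
Q(w)=\Hess\psi(J_w(0),J_w(0))+\int_0^L\big(|(J_w^\perp)'|^2-|J_w^\perp|^2\big).
\end{equation}
View \(D\) as a slice of \(Y\), with parallel unit normal \(\xi\). Extend \(Q\) to \(T_xD\oplus\R\xi\) by \eqref{form}, using \(J_{w+b\xi}=J_w+b\xi\). There are no mixed terms, and
\[Q(\xi)=-\tan\rho\,\partial_\rho\psi-L\leq-1/2.\]

Let \(\mathcal C\) be the set of critical points of \(f|_{\partial D}\) with \(f\geq\pi/2+\kappa\beta\). As \(\kappa\to0\), they accumulate only at critical points of \(F\) in \(\{F\geq\beta\}\). On \(\mathcal C\) we have \(df=d\rho\) and \(\Hess\rho=0\). By \eqref{expansion}, the form \(Q-df^2\) there has two eigenvalues that are at most \(-1/2\), and its other eigenvalues are those of \(\kappa\Hess F\) up to \(O(\kappa^2)\).

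Fix \(\kappa\) so small that \(Q-df^2\) satisfies \((*)\) on a compact neighborhood \(\mathcal N\) of \(\mathcal C\), and that the error in \eqref{expansion} is less than \(\kappa(\beta'-\beta)/8\).

\emph{Step 2: lifting \(\psi\) locally.} Let \(o\) be a point of the band in \(Y\), and put \(\psi^o=\psi+\dist(o,\cdot)^4\). Identify a neighborhood of \(o\) with a subset of \(S^n\subset\R^{n+1}\). Choose a regular spherical simplex \(a_0,\dots,a_n\) of small fixed size centered at \(o\), and a closed ball \(B_o\) about \(o\) of fixed radius in its interior.

The functions \(E_k=-\langle a_k,\cdot\rangle\) are linear coordinates on \(\R^{n+1}\). Define \(\Psi\) by
\[\Psi(E_0(z),\dots,E_n(z))=\psi^o(z/|z|)-C(|z|-1).\]
Every point of \(B_o\) is a positive combination of the \(a_k\). So for large \(C\), all partial derivatives \(\Psi_k\) are positive near \(B_o\). Using the metric \(g_i\) pulled back from \(M_i\) to \(Y_{s_i}\), set
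\[\psi_i^o=\Psi\big(-\cos\dist_{g_i}(a_0,\cdot),\dots,-\cos\dist_{g_i}(a_n,\cdot)\big).\]
Then \(\psi_i^o\to\psi^o\) on \(B_o\), uniformly in \(o\).

At \(a\in B_o\), let \(u_k\) be the direction of a \(g_i\)-segment to \(a_k\), and let \(\bar u_k\) be the corresponding direction in the round metric. Toponogov's theorem gives \(\langle u_k,u_l\rangle\leq\langle\bar u_k,\bar u_l\rangle+o(1)\). There is a relation \(\sum b_k\bar u_k=0\) with \(c\leq b_k\leq1\). Since \(|\sum b_ku_k|^2\geq0\), all these inequalities are equalities up to \(o(1)\). Hence some linear isometry \(I:(T_aY,g_i)\to T_aY\) takes each \(u_k\) to within \(o(1)\) of \(\bar u_k\).

By Hessian comparison, \(-\cos\dist_{g_i}(a_k,\cdot)\) has a smooth upper support function at \(a\), associated with the chosen segment, whose Hessian is at most \((-E_k(a)+o(1))g_i\). On the sphere, \(\Hess E_k=-E_k\,g\). Since \(\Psi_k>0\), the chain rule gives a smooth upper support function \(\hat\psi\) for \(\psi_i^o\) at \(a\) with
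\begin{equation}\label{support}
d\hat\psi=I^*d\psi^o+o(1),\qquad\Hess\hat\psi\leq I^*\Hess\psi^o+o(1).
\end{equation}

\emph{Step 3: extending to the edge.} Take finitely many centers \(o\) that project to an \(o(1)\)-dense subset of the band in \(U\). For \(x\in M_i\) put
\[f_i(x)=\min_o\min_{a\in B_o}\big[\psi_i^o(a)+\dist(a,x)\big],\]
where the distance is measured from the image of \(a\) in \(M_i\). On \(\{\rho\geq\pi/3\}\) these functions are uniformly semiconcave, and \(f_i-f\circ\pi_i\to0\) by Lemma \ref{submetry}.

Let \((o,a)\) realize the minimum at such a point \(x\), and let \(\sigma\) be a segment from \(a\) to \(x\). By Lemma \ref{submetry} and the uniqueness of the model minimizer, \(\dist(o,a)\to0\). Moreover, for a suitable representative \(\bar x\in D\) of \(\pi_ix\), the \(y\)-coordinate of \(a\) is within \(o(1)\) of \(a(\bar x)\), and the length of \(\sigma\) is within \(o(1)\) of the model length \(L\). In particular \(a\) is interior to \(B_o\), so \(\nabla\hat\psi(a)=\sigma'(0)\).

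Transplant the fields \(J_w\) for \(\bar x\) to \(\sigma\), using \(I\), parallel transport, and a linear change of parameter. In normal coordinates \(w\) at \(x\), the function
\[w\mapsto\hat\psi(\exp_aJ_w(0))+\operatorname{length}(\exp_\sigma J_w)\]
is a smooth upper support function for \(f_i\). By \eqref{support}, the second variation formula, and \(\sec\geq1\), its differential is \(df+o(1)\) and its Hessian is at most \(Q+o(1)\). So on \(\pi_i^{-1}(\mathcal N)\), the function \(-e^{-f_i}\) has upper support functions whose Hessians satisfy \((*)\) with a uniform margin.

\emph{Step 4: smoothing.} Smooth \(-e^{-f_i}\) by Riemannian convolution \cite{GrW,Wu}. Up to an error that vanishes with the convolution radius, the resulting Hessian is bounded above by an average of parallel translates of nearby almost-everywhere Hessians. So the semiconcavity bound and the convex condition \((*)\) are retained. After a \(C^2\)-small perturbation, we obtain Morse functions \(u_i\) that lift \(-e^{-f}\) on \(\{\rho\geq\pi/3\}\) and satisfy \((*)\) over a fixed neighborhood of \(\mathcal C\).

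At every point of \(\{f\geq\pi/2+\kappa\beta\}\) outside that neighborhood, \(f\) increases at a definite rate in some direction of \(D\). By \eqref{grad}, \(u_i\) has no critical points over these points. Now take \(A=\{\rho\geq\pi/3,\ u_i\geq-e^{-b_i}\}\), where \(b_i\to\pi/2+\kappa(\beta+\beta')/2\) and the level is regular. The required inclusions follow from \eqref{expansion}, with \(s=\pi/2-\kappa(\beta'-\beta)/4\). Morse theory for \(u_i\) and \(-u_i\) gives the remaining assertions.
\end{proof}

\section{The Holonomy of the Tube}\label{holonomy}

\begin{proposition}\label{untwisted}
Let \(n\geq4\). If simply connected manifolds \(M_i\) are filled by \(Y(\ell_i,\phi_i)\), then along a subsequence \(\phi_i=e^{A_i}\), with \(A_i\) skew-symmetric and \(A_i=o(\ell_i)\).
\end{proposition}

The proof determines which loops of the tube become null-homologous near the edge. Since \(M_i\) is orientable, we may conjugate \(\phi_i\) into \(T\). Homology has integer coefficients. Put
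\[U_0=\{\rho<\pi/3\},\qquad H=H_2(M_i,U_0).\]
The boundary map \(H\to H_1(U_0)=\Z\) is onto. For an open \(T\)-invariant set \(\Omega\subset S^{n-2}\), define
\[W(\Omega)=\{\rho>0,\ \theta\in\Omega\}\subset M_i,\qquad\Sigma(\Omega)=W(\Omega)\cap U_0,\]
\[\mathcal K(\Omega)=\ker\big(H_1(\Sigma(\Omega))\to H_1(W(\Omega))\big).\]
The space \(\Sigma(\Omega)\) is homotopy equivalent to the mapping torus of \(\phi_i|_\Omega\).

Let \(\theta_1,\dots,\theta_N\) be the complex coordinates of \(\theta\), and let \(\theta_0\) be the real coordinate when \(n\) is even. For a small fixed \(\mu>0\) we use the functions
\[F_0=-\sum_{k=1}^N\log(|\theta_k|^2+\mu),\qquad
\begin{cases}F_k=-|\theta_k|^2,\ \ 1\leq k\leq N,&\text{if \(n\) is odd,}\\ F_1=-\theta_0,&\text{if \(n\) is even.}\end{cases}\]

Each of them satisfies the hypothesis of Lemma \ref{index} with \(j=2\), for every \(\beta\) above its minimum. For \(k\geq1\), the only other critical points are maxima, where the Hessian is nonpositive of rank at least \(2\). At a critical point of \(F_0\), either all complex coordinates vanish, or the nonzero ones have equal moduli and the real coordinate, if present, is zero. If the point is not a minimum, some complex coordinate vanishes. Each vanishing coordinate contributes two eigenvalues \(-2/\mu+O(1)\), and the other eigenvalues are bounded independently of \(\mu\).

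For \(k\geq1\), let \(\Omega_k\) denote any set \(\{F_k<\beta\}\) with \(\min F_k<\beta<\max F_k\). Let \(\Omega_0\) denote any set \(\{F_0<\beta\}\) with \(\beta\) slightly above \(\min F_0\). Only finitely many levels \(\beta\) will be used, all fixed before \(i\).

Each of these sets retracts equivariantly to the minimum set. For \(\Omega_0\) this is a torus \(T^N\). For \(k\geq1\) it is a circle if \(n\) is odd and a point if \(n\) is even. So \(\Lambda_k=H_1(\Sigma(\Omega_k))\) does not depend on the level. We have \(\Lambda_0\cong\Z^{N+1}\), and for \(k\geq1\), \(\Lambda_k\cong\Z^2\) if \(n\) is odd and \(\Lambda_1\cong\Z\) if \(n\) is even.

\begin{lemma}\label{kernel}
The group \(\mathcal K(\Omega_0)\) maps onto \(H_1(U_0)=\Z\). Either this map is an isomorphism, or \(n\) is odd and its kernel is generated by a vector \(e=(\pm1,\dots,\pm1)\in\Z^N=H_1(T^N)\).
\end{lemma}

\begin{proof}
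Let \(\Omega\subset\Omega'\) be two of the sets above, for the same \(F_k\) and levels \(\beta<\beta'\). Take \(A\) from Lemma \ref{index} with \(j=2\). Then
\[U_0\cup W(\Omega)\subset M_i\setminus A\subset U\cup W(\Omega').\]
The inclusion \(U_0\cup W(\Omega')\subset U\cup W(\Omega')\) is a homology isomorphism, by excision and radial contraction in the tube. Using excision again, we obtain maps
\[H_2(W(\Omega),\Sigma(\Omega))\to H_2(M_i\setminus A,U_0)\to H_2(W(\Omega'),\Sigma(\Omega'))\to H.\]
By Lemma \ref{index}(a), the second group maps isomorphically to \(H\). So the third group maps onto \(H\), and any element of the first group that dies in \(H\) already dies in the third.

Apply this with a level below and a level above a given one. We find that \(H_2(W(\Omega_k),\Sigma(\Omega_k))\to H\) is onto, and that the boundary map of this pair factors through a homomorphism
\[\partial_k:H\to\Lambda_k\qquad\text{with image }\mathcal K(\Omega_k).\]
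These homomorphisms commute with inclusions between the sets \(\Omega\). In particular \(\mathcal K(\Omega_k)\) does not depend on the level. Choosing levels with \(\Omega_0\subset\Omega_k\), we see that \(\partial_k\) is \(\partial_0\) followed by \(\Lambda_0\to\Lambda_k\). Following \(\partial_0\) by \(\Lambda_0\to H_1(U_0)\) gives the boundary map of \((M_i,U_0)\), which proves the first assertion.

Now let \(k\geq1\), and apply Lemma \ref{index} to \(-F_k\). At its maxima, the Hessian is negative definite normal to the maximum set. So we may take \(j=n-3\) if \(n\) is odd and \(j=n-2\) if \(n\) is even. We can push \(W(\Omega_k)\) radially into \(\{\rho\geq s\}\). By Lemma \ref{index}(b), its inclusion into a larger \(W(\Omega_k')\) therefore factors, up to homotopy, through a graph. This has two consequences.

First, \(\partial_k\) is injective. Indeed, an element of its kernel comes from \(H_2(W(\Omega_k))\), and a graph has no second homology.

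Second, \(\Lambda_k/\mathcal K(\Omega_k)\) is torsion free. Indeed, if a nonzero multiple of \(\lambda\) dies in \(W(\Omega_k)\), then \(\lambda\) dies in the graph, so \(\lambda\in\mathcal K(\Omega_k')=\mathcal K(\Omega_k)\).

Thus \(\mathcal K(\Omega_0)\cong H\) is isomorphic to \(\Z\) or \(\Z^2\). In the second case \(n\) is odd, and \(\mathcal K(\Omega_0)\to\Lambda_k\) is an isomorphism for every \(k\geq1\). Hence \(\mathcal K(\Omega_0)\cap\Z^N\) projects isomorphically to each coordinate.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{untwisted}]
On the universal cover of \(W(\Omega_0)\cap U\), the deck group \(\Lambda_0\) translates \(t\) and the arguments of \(\theta_1,\dots,\theta_N\). This realizes \(\Lambda_0\) as a lattice in \(\R\times\R^N\). Identify \(\R^N\) with the Lie algebra of \(T\). By Lemma \ref{kernel}, there are \(\alpha_i\in\R^N\) with \(\exp\alpha_i=\phi_i\) such that, along a subsequence, either
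\begin{equation}\label{cases}
\mathcal K(\Omega_0)=\Z(\ell_i,\alpha_i)\qquad\text{or}\qquad\mathcal K(\Omega_0)=\Z(\ell_i,\alpha_i)+\Z(0,2\pi e),
\end{equation}
with \(e\) fixed.

\emph{Step 1: a relation nearly parallel to the core.} Take the component of \(W(\Omega_0)\) that meets \(U\), and let \(\widehat W\) be its maximal abelian cover. Each component of the preimage of \(U\) in \(\widehat W\) is the universal cover of \(W(\Omega_0)\cap U\) divided by \(\mathcal K(\Omega_0)\).

Fix a minimum point \(\theta_*\) of \(F_0\) and a small \(\eta>0\). In one such component, consider the points
\[z_k=(t,\rho,\theta)=(k,\ \pi/2-\eta,\ \theta_*),\qquad k=0,\dots,J,\]
where \(J\) will depend only on \(n\). For large \(i\) they all lie within \(3\eta\) of \(z_0\): move out to \(\rho=\pi/2-\eta/(2J)\), move in the \(t\)-direction, and return.

By Lemma \ref{submetry}, the closed \(10\eta\)-ball about \(z_0\) in \(\widehat W\) is compact. So Bishop--Gromov applies, and for a suitable \(J=J(n)\) two of the \(z_k\) are within \(\eta/10\) of each other. A segment between them stays over \(U\). Along it, \(t\) changes by at most \(1/4\) and the arguments change by \(O(\eta)\). Letting \(\eta\to0\) slowly, we obtain
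\begin{equation}\label{relation}
(t_i,x_i)\in\mathcal K(\Omega_0)\qquad\text{with }|t_i|\geq1/2\text{ and }x_i\to0.
\end{equation}
In the first case of \eqref{cases}, this gives \(\alpha_i=\ell_ix_i/t_i=o(\ell_i)\), as required.

\emph{Step 2: the second case does not occur.} In that case, \eqref{relation} gives \(\alpha_i\in\R e+o(\ell_i)\). By Remark \ref{twist} we may assume that \(\phi_i\) lies in the circle \(G=\exp(\R e)\). This change of coordinates does not affect \(\rho\) or the \(|\theta_k|\). The circle \(G\) acts freely on \(S^{n-2}\), with quotient \(\C P^{N-1}\) of dimension \(n-3\).

Apply Lemmas \ref{submetry} and \ref{lift} to \(\sin^2\rho\) and to the map \([\theta]\in\C P^{N-1}\). For the latter, embed \(\C P^{N-1}\) in a Euclidean space, cut off near \(\rho=0\), and project back after lifting. We obtain a function \(v_i\) close to \(\sin^2\rho\) and a submersion \(P_i:\{v_i\geq1/8\}\to\C P^{N-1}\) close to \([\theta]\). The map \((P_i,v_i)\) is a submersion where \(1/8\leq v_i\leq3/4\).

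Let \(1/8\leq b<b'\leq3/4\) and \(0<\beta<1\), and let \(\Delta\) be the disk \(\{|\theta_1|^2\geq\beta\}\subset\C P^{N-1}\). By Ehresmann's theorem, the pairs
\[\big(P_i^{-1}(\Delta)\cap\{v_i\geq b\},\ \ P_i^{-1}(\Delta)\cap\{b\leq v_i\leq b'\}\big)\]
are all homotopy equivalent, compatibly with inclusions, to \((X,\partial X)\) for one compact \(3\)-manifold \(X\).

For suitable fixed parameters, the second members of these pairs are alternately nested with sets \(\{s<\rho<s',\ \theta\in\Omega_1\}\). Inclusions within either family are homotopy equivalences, so inclusions between the families are too. Thus \(\partial X\) is a torus, with \(H_1(\partial X)=\Lambda_1\).

In the same way, the first member of a large pair contains a set \(W(\Omega_1)\cap\{\rho>s\}\), which is homotopy equivalent to \(W(\Omega_1)\). The proof of Lemma \ref{kernel} shows that \(\mathcal K(\Omega_1)=\Lambda_1\) in the present case. Hence \(H_1(\partial X)\to H_1(X)\) is zero, and so is the corresponding map with \(\Z_2\) coefficients. But by Poincar\'e duality the latter has rank \(1\) for every compact \(3\)-manifold bounded by a torus. This is a contradiction.
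\end{proof}

\section{Smooth Identification}\label{identification}

The last step follows the method of Grove and Wilhelm \cite{GW}; see also \cite{PW}. It uses the following consequence of Smale's theorem \cite{Sm}, which is the Bundle Extension Lemma of \cite{PW}. Given two smooth \(2\)-disk bundles over one base, any smooth isomorphism of their boundary circle bundles over that base extends to the disk bundles.

\begin{proof}[\bf Proof of Theorem \ref{curve}]
Let \((M_i,\gamma_i)\) be extremal, with \(n\geq4\), and let \(m=m_i\) be the order of \(\pi_1(M_i)\). By Proposition \ref{filled}, \(M_i\) is filled by \(Y(\ell_i,\phi_i)\), and its universal cover \(\widetilde M_i\) is filled by \(Y(m\ell_i,\phi_i^m)\). By Bishop's inequality, \(m\ell_i\leq2\pi+o(1)\).

Proposition \ref{untwisted} gives \(\phi_i^m=e^{A_i}\) with \(A_i=o(m\ell_i)\). Since \(A_i\to0\), it is the principal logarithm of \(\phi_i^m\), so it commutes with \(\phi_i\). Applying Remark \ref{twist} to \(A_i/m\), we may assume that \(\phi_i^m=\id\).

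By Lemma \ref{submetry}, \(y\) now defines almost submetries \(\widetilde M_i\to D\). They are almost equivariant for the action of \(\Z_m\) on \(D\) generated by \(\phi_i\). Lemma \ref{lift} gives smooth equivariant maps \(y_i:\widetilde M_i\to\R^{n-1}\) that satisfy \eqref{c1} for \(P=y\). On \(S^{n-1}\),
\[|\nabla\langle v,y\rangle|^2=|v|^2-\langle v,y\rangle^2.\]
So for large \(i\), the map \(y_i\) is a submersion where \(|y_i|\leq3/4\), and \(y_i/|y_i|\) is a submersion where \(|y_i|\geq1/2\).

Put \(\mathcal A=\{|y_i|\leq1/2\}\) and \(\mathcal B=\{|y_i|\geq1/2\}\). Both are nonempty. The map \(y_i/|y_i|\) makes \(\mathcal B\) a bundle over \(S^{n-2}\) whose fiber is a compact surface \(S\), and \(\mathcal A\cong\partial S\times D^{n-1}\).

Thus \(\widetilde M_i\) is obtained from \(\mathcal B\) by attaching cells of dimension at least \(n-1\geq3\). So \(\mathcal B\) is connected and simply connected. The bundle \(\mathcal B\to S^{n-2}\) has a section in its boundary, and its base is simply connected. Hence \(S\) is connected and simply connected, so it is a disk.

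By Brouwer's theorem, a deck transformation that preserves a fiber of \(\mathcal B\) is trivial. So \(\Z_m\) acts freely on \(S^{n-2}\). It also acts freely on the circle \(y_i^{-1}(0)\). In a suitable parameter, the generator acts there by a primitive \(m\)-th root of unity \(\zeta\).

Radial parallel transport for an invariant connection identifies \(\mathcal A\) with \(S^1\times D^{n-1}\). Under this identification \(y_i\) is the projection, and the generator acts by \((\zeta,\phi_i)\). The boundary of the disk bundle \(\mathcal B/\Z_m\to S^{n-2}/\Z_m\) is thereby identified, as a bundle, with the boundary of \((D^2\times S^{n-2})/\Z_m\). Extending this identification over the disks gives a diffeomorphism
\[M_i\cong\big(S^1\times D^{n-1}\cup D^2\times S^{n-2}\big)/\Z_m=S^n/\langle(\zeta,\phi_i)\rangle.\]
The action on the right is free and orthogonal.
\end{proof}

\section{Smooth Approximation of the Examples}\label{smoothing}

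\begin{proof}[\bf Proof of Part 2 of Theorem \ref{main}]
Necessity follows from Part (1) and the inequality \(m\vol M\leq\vol S^n\).

Conversely, let \(S^n/\Z_m\) be a lens space with \(mh\leq\pi\). A suitable generator acts on \(\C\oplus\R^{n-1}\) by \((e^{2\pi i/m},\phi)\). In \(Y(2h,\phi)\), let \(p\) and \(q\) be the points \(t=0\) and \(t=h\) of the core. Developing curves of length at most \(h\) into \(S^n\) shows that the two arcs of the core are the only segments from \(p\) to \(q\). So \(p\) and \(q\) are mutually critical. If \(mh=\pi\), the round metric therefore belongs to \(\mathcal M^n_h\) and attains the volume bound.

If \(mh<\pi\), define \(b>0\) by \(\pi/\sqrt{1+b^2}=mh\). For \(\eta>0\) let
\[S_\eta=\Big\{(x_0,z,y)\in S^{n+1}\subset\R\oplus\C\oplus\R^{n-1}\ \Big|\ x_0=\sqrt{b^2|z|^2+\eta^2|y|^2}\Big\}.\]
This is a smooth convex hypersurface, so \(\sec S_\eta\geq1\) by the Gauss equation. It is \(O(2)\times O(n-1)\)-equivariantly diffeomorphic to \(S^n\), and its circle \(y=0\) is a geodesic of length \(2mh\).

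As \(\eta\to0\), the quotients \(S_\eta/\Z_m\) converge smoothly, away from \(z=0\), to \(Y(2h,\phi)\). Segments from \(p\) to \(q\) converge to the two arcs of the core. Those arcs have no conjugate points, so for small \(\eta\) the segments are exactly the two arcs. Hence \(S_\eta/\Z_m\in\mathcal M^n_h\). Its volume is at most \(2h\omega\), and by the smooth convergence it tends to \(2h\omega=\frac h\pi\vol S^n\).
\end{proof}

\end{document}
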